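\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\al{\alpha}
\def\om{\omega}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\O{\mathcal O}
\def\wt{\widetilde}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}
\title[Heights of Galois generators]{The height of generators of Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic number which generates a Galois extension of $\Q$
of degree $d\geq3$, and is not a root of unity, has height at least
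$\exp(-C(\log d)^{1/2}\log\log d)$. The best previous bound had the exponent
$3/4$ in place of $1/2$. Whether there is a lower bound independent of $d$
remains open.

The main step is a new version of the higher-dimensional Dobrowolski theorem.
For a point of an $n$-dimensional torus we reduce the exponent of the
logarithmic factor from order $n^3$ to order $n\log n$. We then apply this to
the multiplicative group generated by the conjugates, whose rank is controlled
by the action of the Galois group.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height on $\Qbar$, and let
$\al\in\Qbar^*$ be a number of degree $d$ that is not a root of unity.
Lehmer's problem asks whether $h(\al)\geq c/d$ for an absolute constant $c>0$.
Dobrowolski \cite{Dob} proved this up to a power of $\log d$.

In this paper we study the case where $\Q(\al)/\Q$ is Galois. Here Lehmer's
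inequality is a theorem of Amoroso and David \cite{AD}, and Amoroso and Masser
\cite{AM} went much further by showing that $h(\al)\geq c(\varepsilon)d^{-\varepsilon}$
for every $\varepsilon>0$. This raises the question whether $h(\al)$ is bounded
below by a positive absolute constant. The answer is yes for abelian extensions
\cite{ADv}; for other special cases see the introduction of \cite{Jen} and the
recent preprint \cite{JT}. In general the best bound has been that of Jenvrin
\cite{Jen},
\[
 h(\al)\geq10^{-8}\exp\bigl(-\tfrac{49}{2}(\log3d)^{3/4}\log\log3d\bigr).
\]
We do not obtain a constant lower bound, but we reduce the exponent $3/4$
to $1/2$.

\begin{theorem}\label{T:galois}
There is an absolute constant $C$ with the following property.
If $\Q(\al)/\Q$ is Galois of degree $d\geq3$ and $\al$ is not a root of unity,
then
\[
 h(\al)\geq\exp\bigl(-C(\log d)^{1/2}\log\log d\bigr).
\]
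\end{theorem}

The gain comes from the Lehmer problem in higher dimension. Put
$\T^n=(\Qbar^*)^n$. For $x=(x_1,\dots,x_n)\in\T^n$, let $h(x)$ be the height of
$(1:x_1:\dots:x_n)$, and let $\om(x)$ be the least total degree of a nonzero
polynomial over $\Q$ vanishing at $x$. Call $x$ {\em independent} if its
coordinates are multiplicatively independent. Amoroso and David \cite{AD}
conjectured that $h(x)\geq c(n)/\om(x)$ for independent $x$. They proved this up
to a power of $\log3\om(x)$, with an exponent growing faster than $n!$. Amoroso
and Viada \cite{AV} brought the exponent down to order $n^3$. Our second result
makes it almost linear.

\begin{theorem}\label{T:main}
Let $x\in\T^n$ be independent, and put $\om=\om(x)$. Then
\[
 h(x)\geq\om^{-1}\bigl(10^7n^4\log3\om\bigr)^{-90n\log_2 4n}.
\]
\end{theorem}

\begin{corollary}\label{C:product}
If $\al_1,\dots,\al_n$ are multiplicatively independent elements of a number
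field of degree $d$, then
\[
 h(\al_1)\cdots h(\al_n)\geq d^{-1}\bigl(10^{11}n^5\log3d\bigr)^{-90n^2\log_2 4n}.
\]
\end{corollary}

The corresponding bound in \cite[Corollary~1.6]{AV} is
$d^{-1}(1050n^5\log3d)^{-n^2(n+1)^2}$. It is better than ours for small $n$, as
we have made no effort over the constants. For Theorem~\ref{T:galois} it is the
growth in $n$ that matters.

Suppose that $x$ has very small height and lies on a variety of dimension $e$
cut out by rational equations of low degree. The descents in \cite{AD,AV} remove
one dimension at a time. We halve $e$ at a cost of $Q^{O(1)}$ in degree and
height, where $Q=(n\log3\om)^{O(n)}$. To do so, we
\begin{enumerate}
\item show that for most primes $p$ the Galois orbits of $x$ and $x^p$ have
comparable Hilbert functions;
\item show that passing from $x$ to $x^p$, with $p$ only of size $Q^{O(1/e)}$,
raises the dimension of the variety cut out by the equations of low degree,
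unless that variety has a large stabilizer; and
\item deduce from (1) that the dimension cannot be raised $2e$ times, so that a
large stabilizer occurs, and then divide by it.
\end{enumerate}

The upper bound in (1) comes from Dobrowolski's congruence, in the form given
in \cite{AD}. The comparison of upper and lower bounds for Hilbert functions
follows \cite{AV}, and the use of a chain of zero sets of equal dimension is
familiar from Philippon's zero estimate \cite{Phi}. The new ingredients are the
lower bound in (1), which needs no hypothesis on ramification
(Proposition~\ref{P:lower}), and the halving argument
(Proposition~\ref{P:halve}).

In Section~\ref{S:rank} we deduce Theorem~\ref{T:galois} by the method of
\cite{AM}, using the bound of Berry, Dubickas, Elkies, Poonen and Smyth
\cite{BDEPS} for the degree of a number in terms of the rank of its conjugates.
We also give there a lower bound for the height that depends on this rank alone.

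\section{Subvarieties of tori}

\subsection{Hulls}

We work in $\T^m$ with $m\geq1$. The degree of a subvariety is that of its
closure in $\mathbb P^m$, and irreducible means irreducible over $\Qbar$.
We write $\wt V$ for the union of the Galois conjugates of $V$. For a positive
integer $N$ we write $[N]$ for the map $x\mapsto x^N=(x_1^N,\dots,x_m^N)$. Note
that $\max_ih(x_i)\leq h(x)\leq\sum_ih(x_i)$ and $h(x^N)=Nh(x)$.

For a positive integer $L$, let $R_L$ be the space of polynomials in
$\Q[X_1,\dots,X_m]$ of total degree at most $L$. For $Y\subset\T^m$, let $H(Y;L)$
be the codimension in $R_L$ of the subspace of polynomials vanishing on $Y$.
Thus $H(x;L)$ is the dimension of the $\Q$-vector space
$R_L(x)=\{F(x):F\in R_L\}$, and $H(\wt V;L)$ is the usual Hilbert function of the
closure of $\wt V$.

Let $Z(x;L)\subset\T^m$ be the set of common zeros of all $F\in R_L$ with
$F(x)=0$, and let $D(x;L)$ be its local dimension at $x$. This is a nonincreasing
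function of $L$, and $D(x;L)<m$ exactly when $L\geq\om(x)$. A {\em hull of $x$ at
level $L$} is an irreducible component of $Z(x;L)$ that contains $x$ and has
dimension $D(x;L)$. By B\'ezout's theorem, such a hull $V$ satisfies
$\deg\wt V\leq L^m$. The definitions also give
\begin{equation}\label{E:dense}
 H(x;L')=H(\wt V;L')\qquad\text{if }x\in V\subset Z(x;L)\text{ and }L'\leq L.
\end{equation}

\subsection{Hilbert functions}

We use two known bounds for the Hilbert function of a reduced variety
$X\subset\mathbb P^m$ of pure dimension $k$. Chardin \cite{Cha} proved that
\[
 H(X;\nu)\leq\binom{\nu+k}{k}\deg X\qquad(\nu\geq1).
\]
Chardin and Philippon \cite[Corollaire~3]{CP} proved that if $X$ is a union of
irreducible components of a set defined by forms of degree at most $L$, and
$\mu=(m-k)(L-1)$, then
\[
 H(X;\nu)\geq\binom{\nu-\mu+k}{k}\deg X\qquad(\nu>\mu).
\]

\begin{lemma}\label{L:hilbert}
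Let $V\subset\T^m$ be irreducible of dimension $k$.
\begin{enumerate}
\item[(i)] We have $H(\wt V;L)\leq(2L)^k\deg\wt V$.
\item[(ii)] If $V$ is a component of the zero set of a subset of $R_L$, then
$H(\wt V;2mL)\geq L^k\deg\wt V$.
\item[(iii)] If $a\geq4m$ is an integer, then
$H(\wt V;aL)\geq(a/4m)^kH(\wt V;L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the bounds just quoted, since
$\binom{L+k}{k}\leq(2L)^k$ and $\binom{mL+k}{k}\geq L^k$.

In (iii) we may assume $k\geq1$. Let $V_1,\dots,V_s$ be the conjugates of $V$.
Let $g(L)$ be the dimension of the space of functions on $V_i$ given by
polynomials over $\Qbar$ of degree at most $L$; it does not depend on $i$. Let
$W_i(L)$ be the subspace given by those polynomials that vanish on
$V_1,\dots,V_{i-1}$. Then $H(\wt V;L)=\sum_i\dim W_i(L)$ and
$\dim W_i(L)\leq g(L)$. If $W_i(L)\ne0$, multiplication by one of its nonzero
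elements shows that $\dim W_i(aL)\geq g((a-1)L)$. So it suffices to prove that
$g((a-1)L)\geq(a/4m)^kg(L)$.

Take a smooth point $z$ of $V$, and choose local parameters at $z$ from among the
functions $X_i-z_i$. Expand the nonzero functions of degree at most $L$ on $V$ as
power series, and let $A\subset\Z^k$ be the set of their lexicographically first
exponents. Then $\#A=g(L)$, and $A$ contains $0$ and the unit vectors. Moreover
$g((a-1)L)$ is at least the size of the $(a-1)$-fold sumset of $A$.

We count this sumset as in \cite{MR}. Triangulate the convex hull of $A$, using
all the points of $A$ as vertices. The $k$-simplices can be ordered so that each
one after the first shares a facet with an earlier one, so there are at least
$\#A-k\geq2^{-k}\#A$ of them. Each gives $\binom{a-2}{k}\geq(a/2m)^k$ sums of $a-1$
of its vertices in which every vertex occurs. These sums lie in the interior of
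the dilated simplex, so all of them are distinct.
\end{proof}

\subsection{Stabilizers}

Let $\Stab V=\{\eta\in\T^m:\eta V=V\}$. The next lemma is essentially contained in
\cite{Hin} and \cite[\S2]{AD}.

\begin{lemma}\label{L:degree}
Let $V\subset\T^m$ be irreducible of dimension $k$, and let $b=\dim\Stab V$. For
all but at most $(m+1)\log_2\deg\wt V$ primes $p$ we have
\[
 \deg\wt{[p]V}=p^{k-b}\deg\wt V.
\]
\end{lemma}

\begin{proof}
The degree of the map $V\to[p]V$ is the number of $p$-torsion points of
$\Stab V$. This is $p^b$ unless $p$ divides the number of components of
$\Stab V$, and then the projection formula gives $\deg[p]V=p^{k-b}\deg V$. Now
$\Stab V=\bigcap_{z\in V}z^{-1}V$ is cut out by equations of degree at most
$\deg V$, so it has at most $(\deg V)^m$ components. Thus we have excluded at most
$m\log_2\deg V$ primes.

It remains to count the primes $p$ for which $[p]V$ has fewer conjugates than
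$V$. Let $p_1,\dots,p_j$ be distinct primes of this kind. For each $i$ there are
an automorphism $\sigma_i$ of $\Qbar$ and a point $\zeta_i$ of order $p_i$ with
$\sigma_iV=\zeta_iV\ne V$. Put $N=p_1\cdots p_{i-1}$. Then $\sigma_i$ fixes
$[Np_i]V$. If it fixed $[N]V$, we would have $\zeta_iV=\eta V$ with $\eta^N=1$.
This would put $\zeta_i^N$, and hence $\zeta_i$, in $\Stab V$, which is false. So
$[Np_i]V$ has at most half as many conjugates as $[N]V$. Hence
$2^j\leq\deg\wt V$.
\end{proof}

The stabilizer of a hull can be removed without changing the level.

\begin{lemma}\label{L:slice}
Let $x\in\T^m$ be independent, and let $V$ be a hull of $x$ at level $L$, of
dimension $k<m$. Put $b=\dim\Stab V$. Then there is an independent
$y\in\T^{m-b}$ with $h(y)\leq m^2h(x)$ and $D(y;L)\leq k-b$.
\end{lemma}

\begin{proof}
We may assume $b\geq1$. Let $S$ be the identity component of $\Stab V$, and put
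$Z=Z(x;L)$. If $F\in R_L$ vanishes at $x$, then it vanishes on $V$. Group the
monomials of $F$ according to their restrictions to $S$. By linear independence
of characters, each of the resulting polynomials vanishes on $V$, and hence at
$x$. It follows that $Z$ is stable under $S$.

The cocharacters of $S$ span a $b$-dimensional subspace of $\Q^m$. Renumber the
coordinates so that its Pl\"ucker coordinate with indices $1,\dots,b$ is largest
in absolute value. By Cramer's rule there are rational numbers $c_{ij}$ with
$|c_{ij}|\leq1$ such that, for a common denominator $q$, every $\eta\in S$
satisfies
\[
 \eta_j^q=\prod_{i\leq b}\eta_i^{qc_{ij}}\qquad(b<j\leq m).
\]
Identify $\T^{m-b}$ with the subtorus $X_1=\dots=X_b=1$. Multiplication
$S\times\T^{m-b}\to\T^m$ is an isogeny, so we may write $x=\eta y$ with $\eta\in S$
and $y\in\T^{m-b}$. Then $y_j^q=x_j^q\prod_{i\leq b}x_i^{-qc_{ij}}$ for $j>b$. So
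$y$ is independent, $h(y_j)\leq mh(x)$, and $h(y)\leq m^2h(x)$.

The inverse image of $Z$ under the isogeny is $S\times(Z\cap\T^{m-b})$. Therefore
$Z\cap\T^{m-b}$ contains $y$ and has local dimension $k-b$ there. It is cut out by
rational polynomials of degree at most $L$, so it contains $Z(y;L)$.
\end{proof}

\section{Prime powers of a small point}\label{S:powers}

In this section and the next, $n\geq m$ is an integer, $U\geq3$ is a real number,
and $\theta$ and $Q$ are integers with
\begin{equation}\label{E:param}
 \theta\geq1000\,n\log U,\qquad Q=\theta^{3n}.
\end{equation}
The number $U$ will bound all the degrees that occur. For $L\leq U$ and any
$Y\subset\T^m$ we have
\begin{equation}\label{E:size}
 H(Y;L)\leq(L+1)^m\leq U^{2n}\leq e^{\theta/500}.
\end{equation}
We write $v$ for the valuation on $\Qbar_p$ with $v(p)=1$.

\subsection{An upper bound}

The following form of Dobrowolski's congruence is due to Amoroso and David
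\cite[Th\'eor\`eme~3.1]{AD}. We include the short proof.

\begin{lemma}\label{L:frobenius}
Let $y$ be a point with integral coordinates in $\Qbar_p$. If a polynomial $F$
over $\Z$ vanishes to order at least $\theta$ at $y$, then $v(F(y^p))\geq\theta$.
\end{lemma}

\begin{proof}
Write the ring of integers of $\Q_p(y)$ as $\Z_p[\xi]$, and let $g$ be the minimal
polynomial of $\xi$. Then $y=a(\xi)$ for a vector $a$ of polynomials over $\Z_p$.
For $|\tau|<\theta$, the divided derivative $F_\tau=\partial^\tau F/\tau!$ vanishes
to order at least $\theta-|\tau|$ at $y$. Hence $g(t)^{\theta-|\tau|}$ divides
$F_\tau(a(t))$ in $\Z_p[t]$. Since $g(\xi^p)\equiv g(\xi)^p=0\pmod p$, we get
$v(F_\tau(a(\xi^p)))\geq\theta-|\tau|$. Also $y^p\equiv a(\xi^p)\pmod p$. Now apply
Taylor's formula at $a(\xi^p)$.
\end{proof}

\begin{proposition}\label{P:upper}
Let $x\in\T^m$, and suppose that $h(x)\leq1/U$ and $PL\leq U$. Let $Y$ be a nonempty
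set of points $x^p$, where the $p$ are primes not exceeding $P$. Then
\begin{enumerate}
\item[(i)] $H(Y;L)\leq Q\,H(x;L)$;
\item[(ii)] if $L\geq\theta^3\om(x)$, some nonzero element of $R_L$ vanishes on $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r$ be the codimension in $R_L$ of the subspace of polynomials vanishing to
order at least $\theta$ at $x$, and put $N=H(Y;L)$. We claim that
\begin{equation}\label{E:jets}
 N\leq(\theta+1)r.
\end{equation}
Suppose not. Choose $N$ monomials $X^\lambda$ in $R_L$ such that no nonzero rational
combination of them vanishes on $Y$. The combinations vanishing to order at least
$\theta$ at $x$ form a subspace of $\Q^N$ of codimension $r'\leq r$. Over $\Qbar$ it
is cut out by $r'$ of the linear forms with coefficient vectors
\[
 \Bigl(\tbinom{\lambda}{\tau}\,\sigma(x)^\lambda\Bigr)_\lambda,
 \qquad|\tau|<\theta,\quad\sigma(x)\text{ a conjugate of }x.
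\]
With Euclidean norms at the infinite places, each of these vectors has logarithmic
height at most
\[
 B=\tfrac12\log N+\theta\log L+Lh(x)\leq2\theta\log U.
\]
By the Siegel lemma of Bombieri and Vaaler \cite{BV} and Hadamard's inequality,
the subspace contains a nonzero integer vector with entries at most
$\exp(r'B/(N-r'))\leq U^2$ in absolute value. Let $F$ be the corresponding
polynomial.

There is a point $x^p\in Y$ with $F(x^p)\ne0$. At each place above $p$, scale
$(1,x_1,\dots,x_m)$ so that its largest coordinate is a unit, and apply
Lemma~\ref{L:frobenius} to the homogenization of $F$. The product formula then
gives
\[
 \theta\log p\leq\log N+2\log U+pLh(x)\leq5n\log U,
\]
contrary to \eqref{E:param}. This proves \eqref{E:jets}.

There are at most $\theta^m$ derivatives of order less than $\theta$, and each maps
$R_L$ into itself. So $r\leq\theta^mH(x;L)$, and (i) follows.

For (ii), put $\om=\om(x)$ and take a nonzero $F_0\in R_\om$ vanishing at $x$. All
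multiples of $F_0^\theta$ vanish to order at least $\theta$ at $x$, so
\[
 \frac{r}{\dim R_L}\leq1-\prod_{i=1}^m\Bigl(1-\frac{\theta\om}{L+i}\Bigr)
 \leq\frac m{\theta^2}<\frac1{\theta+1}.
\]
By \eqref{E:jets} we have $N<\dim R_L$.
\end{proof}

\subsection{A lower bound}

A relation satisfied by $x^p$ gives a congruence for $x$. If $p$ is unramified in
$\Q(x)$, this is a congruence modulo $p$, and a determinant shows that it cannot
happen too often. In general we get only a congruence modulo $p^{1/p}$, and many
primes may ramify. We deal with this by showing that, for most $p$, the values at
$x$ of a polynomial of low degree seldom have valuation between $1/4$ and $1/2$.

\begin{proposition}\label{P:lower}
Let $x\in\T^m$ and let $P$ be a positive integer. Suppose that $h(x)\leq1/U$ and
$\theta^2PL\leq U$. Then $H(x^p;L)>\frac12H(x;L)$ for all but at most $\theta$ primes
$p\leq P$.
\end{proposition}

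\begin{proof}
Let $K$ be a Galois number field containing the coordinates of $x$, with group $G$.
For each prime $p$ fix an embedding of $K$ in $\Qbar_p$. For $\sigma\in G$, let
$y_\sigma$ be a scalar multiple of $(1,\sigma x_1,\dots,\sigma x_m)$ whose coordinates
have least valuation $0$.

Let $A_t$ be the group of forms of degree $t$ in $\Z[X_0,\dots,X_m]$, modulo those
vanishing at $(1,x)$. It is free of rank $H_t=H(x;t)$. Call a set $B\subset G$ of
size $H_t$ a {\em base for $t$} if the square matrix $E_B$ obtained by evaluating a
basis of $A_t$ at the points $y_\sigma$, $\sigma\in B$, is nonsingular. Bases exist,
and if $B$ is a base then so is $\tau B$ for every $\tau\in G$. Put
\[
 \Delta_p(B)=v(\det E_B)\geq0,\qquad
 a_p(B)=\frac1{H_t\,\#G}\sum_{\tau\in G}\Delta_p(\tau B).
\]
Choose $H_t$ monomials spanning $A_t\otimes\Q$, and form the determinant of their
values at the points $(1,\sigma x)$, $\sigma\in B$. Apply the product formula to this
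nonzero number, with Hadamard's inequality at the infinite places. For $t\leq U$ we
obtain, using \eqref{E:size},
\begin{equation}\label{E:sum}
 \sum_pa_p(B)\log p\leq\tfrac12\log H_t+t\,h(x)\leq\frac\theta{500}.
\end{equation}

Put $\delta=PL$. Since $(\theta^2-1)\log(1+1/\theta)\geq\theta-1$, it follows from
\eqref{E:size} that there is a $j$ with $1\leq j<\theta^2$ for which $t_1=j\delta$ and
$t_2=(j+1)\delta$ satisfy
\[
 H_{t_2}\leq(1+1/\theta)H_{t_1}.
\]
Choose bases $B_0$ for $L$ and $B_1$ for $t_1$. As $X_0$ vanishes at no $y_\sigma$,
we can extend $B_1$ to a base $B_2$ for $t_2$. Now fix a prime $p\leq P$ and put
\[
 \varepsilon_p=a_p(B_1)+4a_p(B_2)+1/\theta.
\]

\smallskip\noindent{\em Step 1. Let $\Phi$ be a form of degree $\delta$ over the ring
of integers $\O$ of a finite unramified extension of $\Q_p$. Then the proportion of
$\sigma\in G$ with $\frac14<v(\Phi(y_\sigma))\leq\frac12$ is at most $4\varepsilon_p$.}

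For a matrix $M$ with integral entries in $\Qbar_p$, whose elementary divisors have
valuations $s_i\in[0,\infty]$, put
\[
 \ell_u(M)=\sum_i\max(u-s_i,0)\qquad(u=\tfrac12\text{ or }1).
\]
Up to normalization, this is the length of the image of $M$ modulo $p^u$, over the
integers of a sufficiently large finite extension of $\Q_p$. So multiplying $M$ on
either side by an integral matrix does not increase $\ell_u$. If that matrix is
square, $\ell_u$ drops by at most the valuation of its determinant. Deleting a row
of $M$ lowers $\ell_u$ by at most $u$.

Let $M$ be the matrix of multiplication by $\Phi$ from $A_{t_1}\otimes\O$ to
$A_{t_2}\otimes\O$. Its elementary divisors have integer or infinite valuations, so
$\ell_1(M)=2\ell_{1/2}(M)$. Fix $\tau\in G$, and let $\Lambda$ be the diagonal matrix
with entries $\Phi(y_\sigma)$, $\sigma\in\tau B_1$. Then $\Lambda E_{\tau B_1}$ is
obtained from $E_{\tau B_2}M$ by deleting $H_{t_2}-H_{t_1}$ rows. Therefore
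\begin{align*}
 \ell_1(\Lambda)&\leq\ell_1(M)+\Delta_p(\tau B_1),\\
 \ell_{1/2}(M)&\leq\ell_{1/2}(\Lambda)+\Delta_p(\tau B_2)+\tfrac12(H_{t_2}-H_{t_1}).
\end{align*}
Put $f(s)=\max(1-s,0)-2\max(\frac12-s,0)$. This function is nonnegative for
$s\geq0$, and equals $s$ on $[0,\frac12]$. The two inequalities give
\[
 \sum_{\sigma\in\tau B_1}f\bigl(v(\Phi(y_\sigma))\bigr)
 =\ell_1(\Lambda)-2\ell_{1/2}(\Lambda)
 \leq\Delta_p(\tau B_1)+2\Delta_p(\tau B_2)+H_{t_2}-H_{t_1}.
\]
Average over $\tau$ and divide by $H_{t_1}$. We find that the mean of
$f(v(\Phi(y_\sigma)))$ over $G$ is at most $\varepsilon_p$, and the assertion follows.

\smallskip\noindent{\em Step 2. Let $I$ be the group of integral forms of degree $L$
vanishing at $(1,x^p)$, and put $\nu_\sigma=\min_{F\in I}v(F(y_\sigma))$. Then the
proportion of $\sigma\in G$ with $\nu_\sigma\leq\frac12$ is at most
$4\varepsilon_p\log_2p$.}

For $F\in I$ we have $F(y_\sigma)^p\equiv F(y_\sigma^p)=0\pmod p$, so
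$\nu_\sigma\geq1/p$. Take $\O$ with a sufficiently large residue field. By avoiding
finitely many hyperplanes over that field, we find $F\in I\otimes\O$ and a linear
form $\Psi$ over $\O$ such that
\[
 v(F(y_\sigma))=\nu_\sigma,\qquad v(\Psi(y_\sigma))=0\qquad\text{for all }\sigma\in G.
\]
If $\nu_\sigma\leq\frac12$, then $\frac14<2^i\nu_\sigma\leq\frac12$ for some $i\geq0$
with $2^i\leq p/2$. There are at most $\log_2p$ such $i$. For each of them apply
Step~1 to $\Phi=F^{2^i}\Psi^{\delta-2^iL}$.

\smallskip\noindent{\em Step 3. Conclusion.}
Suppose that $H(x^p;L)\leq\frac12H_L$. The group of integral forms of degree $L$
modulo $I$ is free of rank $H(x^p;L)$. So the image of $I$ in $A_L/pA_L$ has
codimension at most $\frac12H_L$, and $A_L\otimes\Z_p$ has a basis at least half of
whose members come from $I$. Compute $\Delta_p(\tau B_0)$ with this basis. Every term
of the determinant has at least
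\[
 \tfrac12H_L-\#\{\sigma\in\tau B_0:\nu_\sigma\leq\tfrac12\}
\]
factors of valuation greater than $\frac12$. Averaging over $\tau$ and using Step~2,
we get $2a_p(B_0)\geq\frac12-4\varepsilon_p\log_2p$. Since $4\log_2p\leq\theta/4$, this
implies
\[
 \tfrac14\leq\bigl(2a_p(B_0)+4a_p(B_1)+16a_p(B_2)\bigr)\log_2p.
\]
By \eqref{E:sum}, the number of primes for which this holds is at most
$88\theta/(500\log2)<\theta$.
\end{proof}

\section{Independent points of small height}

We keep the notation \eqref{E:param}. Call a pair $(x,\delta)$ {\em admissible} if
$x$ is an independent point of $\T^m$ for some $m\leq n$, and $\delta$ is a positive
integer with
\[
 D(x;\delta)<m,\qquad Q^{15}\delta\leq U,\qquad Q^{15}h(x)\leq1/U.
\]
Note that $\theta\geq1000n$, so $Q\geq(4n)^{2n}$ and $Q>256n^3$.

\subsection{Isolated points}

\begin{proposition}\label{P:isolated}
If $(x,\delta)$ is admissible, then $D(x;\delta)\geq1$.
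\end{proposition}

\begin{proof}
Suppose that $D(x;\delta)=0$. Put $K=\Q(x)$, $d=[K:\Q]$ and $L=2m\delta$. By
Lemma~\ref{L:hilbert}(ii) we have $H(x;L)=d$. Proposition~\ref{P:lower}, with
$P=Q^2$, provides a set $\mathcal P$ of $Q+1$ primes $p\leq Q^2$ for which the subspace
$W=R_L(x^p)$ of $K$ has dimension greater than $d/2$.

For such a $p$, the products of two elements of $W$ span $K$. Otherwise there would
be a $c\in K^*$ such that $cW$ is orthogonal to $W$ for the trace form, which the
dimensions forbid. Thus $R_{2L}(x^p)=K$.

We claim that $Z(x^p;2L+1)$ consists of the conjugates of $x^p$. If $z$ lies in this
set, then $F(x^p)\mapsto F(z)$, for $F\in R_{2L+1}$, is a well-defined linear map
$\varphi$ on $K$. It satisfies $\varphi(1)=1$ and $\varphi(x_i^pu)=z_i\varphi(u)$ for
all $u\in K$. So $\varphi(F(x^p))=F(z)$ for every rational polynomial $F$, and the
claim follows.

As $x$ is independent, $h(x)>0$. The points $x^p$ therefore have distinct heights,
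and no two are conjugate. For distinct $p,q\in\mathcal P$ we can thus find
$F_{pq}\in R_{2L+1}$ vanishing at $x^q$ but not at $x^p$. Put
$Y=\{x^p:p\in\mathcal P\}$ and $L'=3(Q+1)L$. The polynomials
$F\prod_{q\ne p}F_{pq}$, with $F\in R_{2L}$ and $p\in\mathcal P$, show that evaluation
on $Y$ maps $R_{L'}$ onto $K^{Q+1}$. Hence
\[
 H(Y;L')=(Q+1)d>Q\,H(x;L').
\]
Since $Q^2L'\leq U$, this contradicts Proposition~\ref{P:upper}(i).
\end{proof}

\subsection{Halving the dimension}

\begin{proposition}\label{P:halve}
Let $(x,\delta)$ be admissible, and put $e=D(x;\delta)$. Then there are an
independent point $y\in\T^{m'}$, with $m'\leq m$, and a positive integer $\delta'$
such that
\[
 D(y;\delta')<m',\qquad D(y;\delta')\leq e/2,\qquad
 \delta'\leq Q^{15}\delta,\qquad h(y)\leq Q^{15}h(x).
\]
\end{proposition}

\begin{proof}
Suppose that there is no such pair $(y,\delta')$. By Proposition~\ref{P:isolated} we
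have $1\leq e<m$.

We first bound the growth of the Hilbert function of $x$. The $e+2$ integers
$D(x;(2m)^i\delta)$, $0\leq i\leq e+1$, are nonincreasing and lie in $[0,e]$. So there
is an integer $\delta_1\leq(2m)^e\delta$ with $\delta_1\geq\delta$ and
$D(x;\delta_1)=D(x;2m\delta_1)=e_1$, say. Put $L_*=2m\delta_1\leq Q\delta$, and let
$V_*$ be a hull of $x$ at level $L_*$. It is also a component of $Z(x;\delta_1)$. By
\eqref{E:dense} and parts (i) and (ii) of Lemma~\ref{L:hilbert},
\[
 H(x;L_*)\geq\delta_1^{e_1}\deg\wt{V_*},\qquad
 H(x;Q^3L_*)\leq(4mQ^3\delta_1)^{e_1}\deg\wt{V_*}.
\]
Therefore
\begin{equation}\label{E:slow}
 H(x;Q^3L_*)\leq(4mQ^3)^eH(x;L_*).
\end{equation}

Put
\[
 P=\lceil Q^{5/e}\rceil,\qquad L_j=(2mP)^{2e-j}Q^3L_*\qquad(0\leq j\leq2e).
\]
Then $(2mP)^{2e}\leq(4m)^{2e}Q^{10}\leq Q^{11}$, so $L_j\leq Q^{15}\delta\leq U$. We
construct points $z_0=x,z_1,\dots,z_{2e}$, each a power of the preceding one with
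prime exponent at most $P$, such that
\begin{enumerate}
\item[(a)] $D(z_j;L_j)\geq j$;
\item[(b)] $\om(z_j)\leq\theta^{3j}\delta$;
\item[(c)] $H(z_j;Q^3L_*)\leq Q^jH(x;Q^3L_*)$;
\item[(d)] $H(z_j;L_*)\geq2^{-j}H(x;L_*)$.
\end{enumerate}
All these points will be independent, of height at most $Q^{11}h(x)\leq1/U$. The four
conditions hold for $j=0$.

Suppose that $z_j$ has been found, with $j<2e$. Let $V$ be a hull of $z_j$ at level
$L_j$, and put $k=\dim V\geq j$ and $b=\dim\Stab V$. By (b) we have
$\om(z_j)\leq Q^2\delta\leq L_j$, so $k<m$. If $k-b\leq e/2$, then
Lemma~\ref{L:slice} gives a pair $(y,L_j)$ of the kind that we assumed not to exist.
Hence $k-b>e/2$.

Since $P\geq\theta^{15}$, the interval $[Q^{4/e},P]$ contains at least
$P/\log P-P^{4/5}>\theta^2$ primes. At most $\theta$ primes are excluded by
Proposition~\ref{P:lower} for $z_j$ and $L_*$. At most $m(m+1)\log_2U$ are excluded by
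Lemma~\ref{L:degree} for $V$. So we may choose a prime $p$ in the interval that is
excluded by neither. Put $z_{j+1}=z_j^p$. Then (d) holds for $j+1$. So do (b) and (c),
by Proposition~\ref{P:upper} at the levels $\theta^{3j+3}\delta$ and $Q^3L_*$. These
applications are legitimate because $\theta^2L_*$ and $\theta^{3j+3}\delta$ are at most
$Q^3L_*$, and $PQ^3L_*\leq L_j\leq U$.

To prove (a), put $L=L_{j+1}$. If $F\in R_{2mL}$ vanishes at $z_{j+1}$, then
$F\circ[p]$ vanishes at $z_j$ and has degree at most $2mPL=L_j$, so it vanishes on
$V$. Thus
\[
 z_{j+1}\in[p]V\subset Z(z_{j+1};2mL)\subset Z(z_{j+1};L).
\]
Suppose that $D(z_{j+1};L)\leq k$. Then $[p]V$ is a component of $Z(z_{j+1};L)$.
Lemma~\ref{L:degree}, Lemma~\ref{L:hilbert}(ii) and \eqref{E:dense} give the first
inequality below, and Proposition~\ref{P:upper}(i) and Lemma~\ref{L:hilbert}(i) give
the others:
\[
 p^{k-b}L^k\deg\wt V\leq H(z_{j+1};2mL)\leq Q\,H(z_j;2mL)\leq Q(4mL)^k\deg\wt V.
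\]
But $p^{k-b}>Q^2\geq Q(4m)^k$, a contradiction. Hence $D(z_{j+1};L)\geq k+1\geq j+1$,
and the construction is complete.

By (a), a hull of $z_{2e}$ at level $L_{2e}=Q^3L_*$ has dimension at least $2e$.
Apply Lemma~\ref{L:hilbert}(iii) to it with $a=Q^3$. Using \eqref{E:dense} and (d),
we get
\[
 H(z_{2e};Q^3L_*)\geq\Bigl(\frac{Q^3}{4m}\Bigr)^{2e}4^{-e}H(x;L_*).
\]
On the other hand, (c) and \eqref{E:slow} give
\[
 H(z_{2e};Q^3L_*)\leq Q^{2e}(4mQ^3)^eH(x;L_*).
\]
Together these imply $Q\leq256m^3$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
Put
\[
 \theta=\lfloor10^7n^4\log3\om\rfloor,\qquad Q=\theta^{3n},\qquad
 s=\lceil\log_2n\rceil+1,\qquad U=Q^{15s}\om.
\]
We have $s\leq2n$ and $\log\theta\leq17n\log3\om$. So
\[
 1000n\log U=1000n\log\om+45000n^2s\log\theta\leq2\cdot10^6n^4\log3\om\leq\theta,
\]
and \eqref{E:param} holds.

Suppose that $h(x)\leq Q^{-30s}/\om$. Starting from $(x,\om)$, apply
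Proposition~\ref{P:halve} repeatedly. After $i\leq s-1$ applications we have a pair
$(y,\delta)$ with $\delta\leq Q^{15i}\om$ and $h(y)\leq Q^{15i}h(x)$, so it is still
admissible. It also satisfies $D(y;\delta)\leq(n-1)/2^i$. For $i=s-1$ this forces
$D(y;\delta)=0$, contrary to Proposition~\ref{P:isolated}.

Hence $h(x)>\om^{-1}\theta^{-90ns}$. Since $s\leq\log_24n$, the theorem follows.
\end{proof}

\subsection{Proof of Corollary~\ref{C:product}}

\begin{proof}
Put $\eta=\min_ih(\al_i)>0$ and $t=(d\,h(\al_1)\cdots h(\al_n))^{1/n}$. We may assume
$t\leq1$. Let $k_i=\lceil h(\al_i)/\eta\rceil\leq2h(\al_i)/\eta$, and let $x_i$ be a
$k_i$-th root of $\al_i$. Then $x=(x_1,\dots,x_n)$ is independent and
$h(x)\leq n\eta$. The field $\Q(x)$ has degree at most
$dk_1\cdots k_n\leq(2t/\eta)^n$. As $\dim R_L\geq((L+n)/n)^n$, we get
$\om=\om(x)\leq2nt/\eta$.

The case $n=1$ of Theorem~\ref{T:main} gives $\log(1/\eta)\leq3000\log3d$, so
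$\log3\om\leq3002n\log3d$. With $\kappa=90n\log_24n$, Theorem~\ref{T:main} now yields
\[
 2n^2t\geq\om\,h(x)\geq\bigl(3002\cdot10^7n^5\log3d\bigr)^{-\kappa}.
\]
Since $2n^2\leq3^\kappa$, we conclude that $t\geq(10^{11}n^5\log3d)^{-\kappa}$.
\end{proof}

\section{Height and the rank of the conjugates}\label{S:rank}

For $\al\in\Qbar^*$, let $\Gamma(\al)$ be the multiplicative group generated by the
conjugates of $\al$, and let $r(\al)$ be its rank. If $\Gamma(\al)$ is torsion-free of
rank $r$, then the Galois group of the normal closure of $\Q(\al)$ acts faithfully on
it, and so embeds in $\GL_r(\Z)$. By \cite[Theorem~18 and its proof]{BDEPS}, the
normal closure then has degree at most
\begin{equation}\label{E:rank}
 68\cdot2^rr!.
\end{equation}
This rests on Feit's determination of the largest finite subgroups of $\GL_r(\Q)$,
for which see \cite[Th\'eor\`eme~7.1]{Rem}. Minkowski's elementary bound $(2r)!$ would
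serve equally well below.

We also need the relative Dobrowolski bound of Amoroso and Zannier \cite{AZ}. If
$\al\in\Qbar^*$ is not a root of unity and has degree $D$ over an abelian extension of
$\Q$, then
\begin{equation}\label{E:relative}
 h(\al)\geq\frac cD\Bigl(\frac{\log\log5D}{\log2D}\Bigr)^{13},
\end{equation}
where $c>0$ is absolute. All implied constants in this section are absolute.

\subsection{Proof of Theorem~\ref{T:galois}}

\begin{proof}
By Northcott's theorem we may assume that $d$ is large. Put $K=\Q(\al)$, $r=r(\al)$
and
\[
 n=\bigl\lceil(\log d)^{1/2}/\log\log d\bigr\rceil.
\]

Suppose first that $r\geq n$. Then $K$ contains $n$ multiplicatively independent
conjugates of $\al$, all of height $h(\al)$. By Corollary~\ref{C:product},
\[
 \log\frac1{h(\al)}\leq\frac{\log d}{n}+90n\log_2(4n)\log(10^{11}n^5\log3d).
\]
The second term is $O(n(\log\log d)^2)$, so both terms are
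$O((\log d)^{1/2}\log\log d)$.

Now suppose that $r<n$. Let $w$ be the number of roots of unity in $K$, and let
$\zeta$ be one of order $w$. The group $\Gamma(\al^w)=\Gamma(\al)^w$ is torsion-free of
rank $r$. By \eqref{E:rank}, $d\leq w\,[\Q(\al^w):\Q]\leq68w\,2^rr!$. Since
$\varphi(w)\leq d$, we have $w/\varphi(w)\ll\log\log d$. Hence the degree of $\al$ over
$\Q(\zeta)$ is
\[
 D=d/\varphi(w)\ll2^rr!\log\log d,
\]
and $\log D\ll(\log d)^{1/2}$. In this case \eqref{E:relative} gives the stronger
estimate $\log(1/h(\al))\ll(\log d)^{1/2}$ whenever $h(\al)<1$.
\end{proof}

\begin{remark}
Even an exponent linear in $n$ in Theorem~\ref{T:main} would improve the conclusion
of this argument only to $\exp(-C(\log d\log\log d)^{1/2})$, because of the term
$(\log d)/n$. So this argument cannot give a constant lower bound without a much
stronger input.
\end{remark}

\subsection{A bound depending only on the rank}

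Our last result has no Galois hypothesis, and the degree does not appear in it. The
numbers $2^{1/N}$, which have rank $1$, show that the condition on torsion cannot be
dropped.

\begin{corollary}
There is an absolute constant $C$ such that, if $\Gamma(\al)$ is torsion-free of rank
$r\geq1$, then
\[
 h(\al)\geq\exp\bigl(-Cr^{1/2}(\log3r)^{3/2}\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{E:rank}, the normal closure of $\Q(\al)$ has degree $d$ with
$\log3d\ll r\log3r$. It contains $n=\lceil(r/\log3r)^{1/2}\rceil\leq r$ multiplicatively
independent conjugates of $\al$. Apply Corollary~\ref{C:product} to these.
\end{proof}

\end{document}
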